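\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\one}{\mathds{1}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Causal Effects in Twin Studies with Interference\\ and Unmeasured Shared Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one twin's exposure can affect the other's outcome, the co-twin control method recovers only the difference between a main effect and a spillover effect. Nonparametric methods that separate the two by adjustment assume that the confounders are measured, or that proxies capture them completely. We leave the shared confounders unrestricted, and assume that the twins are independent and identically distributed given them. We show that the average spillover effect, with a twin's own exposure left unchanged, is identified when two explicit functionals of the observed distribution vanish. Under a positivity condition this criterion is also necessary. A similar criterion determines when the co-twin control effect can be split into its two parts. Effects of setting both exposures in the whole population are generally not identified. With a negative control outcome they are all identified under an observable condition implied by completeness. We construct confidence intervals that are valid in finite samples whether or not the effect is identified. When suitable weights exist, their length is of order $n^{-1/4}$ for main and spillover effects, which we prove to be optimal. For the total effect and for effects on discordant pairs it can be of order $n^{-1/2}$.
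\end{abstract}

\noindent\textbf{Keywords:} Co-twin control method; Negative control; Partial identification; Spillover effect

\section{Introduction}

Twin designs are valued because they control for what twins share, whether or not it is measured. The co-twin control method does this by comparing the two members of an exposure-discordant pair \cite{Sjolander12,Sjolander22}. Smith et al.\ \cite{Smith} showed what is lost when there is \emph{interference} between the twins. The comparison then estimates the difference between a spillover effect and a main effect, and this can be zero when both effects are large. To estimate the two separately, they assumed that all confounders are measured. That assumption gives up the main reason for studying twins. It leaves open what twin pairs reveal about main and spillover effects when the shared confounders are unmeasured.

One response is proximal causal inference, which uses measured variables as proxies for a hidden confounder \cite{Miao,Egami}. It requires that the proxies be rich enough, in the sense of a completeness condition or the existence of a bridge function. These are assumptions about the hidden variable, and they are hard to defend when it stands for an entire genome and home environment.

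In this paper we show that twin data make such assumptions unnecessary. Suppose that the twins are independent and identically distributed given their shared factors $U$, and let $g_1,g_2$ be the same function evaluated on each twin. Then
\begin{equation}\label{key}
E[g_1g_2]=E\big[\,E[g_1\mid U]^2\,\big].
\end{equation}
If $g$ is the error of a proposed weight, the right side measures how badly that weight fails to balance $U$, and the left side is observable. We use this fact to determine when spillover effects are identified, to identify all four potential outcome means with a negative control, and to obtain confidence intervals that account for whatever confounding remains. In particular, if the observed distribution is compatible with \emph{one} complete confounder, then \emph{every} confounder compatible with it gives the same causal effects. We also prove converse results, both for identification and for the length of confidence intervals.

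Section 2 describes the models and reviews earlier work. Section 3 contains the identification results, and Section 4 the results on confidence intervals. Section 5 works through an example, and Section 6 is a discussion. Proofs are in the appendices.

\section{Background}

\subsection{Notation and data structure}

For Twin $j=1,2$, let $Z_j$ be the measured baseline covariates, including any shared ones, $A_j\in\{0,1\}$ the exposure, and $Y_j$ a bounded outcome, scaled to lie in $[0,1]$. Put $I_j^a=\one(A_j=a)$. As in \cite{Smith}, $Y_j^{a,b}\in[0,1]$ is the potential outcome of Twin $j$ under own exposure $a$ and co-twin exposure $b$. We observe independent copies of $O=(Z_1,Z_2,A_1,A_2,Y_1,Y_2)$, with law $P$. All variables take values in standard Borel spaces. Our basic assumptions are:
\begin{itemize}
\item[\textbf{B1}:] For some variable $U$, the vectors $(Z_j,A_j,Y_j^{0,0},Y_j^{0,1},Y_j^{1,0},Y_j^{1,1})$, $j=1,2$, are independent and identically distributed given $U$. \hfill\emph{(shared factors)}
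\item[\textbf{B2}:] $Y_j=Y_j^{A_j,A_{3-j}}$. \hfill\emph{(consistency)}
\end{itemize}
Nothing is assumed about the dimension or law of $U$, or about how it acts. The co-twin control diagram of \cite[Figure 1(b)]{Smith} satisfies \textbf{B1} when all hidden common causes act alike on the two twins, since these can be absorbed into $U$. Assumption \textbf{B1} is stronger than the symmetry produced by labeling the twins at random. Some results use two further assumptions:
\begin{itemize}
\item[\textbf{B3}:] $Y_j^{a,b}\ind A_j\mid(U,Z_j)$ for all $a,b$. \hfill\emph{(no unmeasured non-shared confounding)}
\item[\textbf{B4}:] $Z_j=(X_j,W_j)$, where $W_j\ind A_j\mid(U,X_j)$. \hfill\emph{(negative control)}
\end{itemize}
\textbf{B3} is the usual assumption of the co-twin control method. \textbf{B4} makes the same assumption for a trait $W_j$ on which the exposures have no effect. The trait may affect the outcome. Shared covariates can always be included in $W_j$, because they are part of $U$.

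Model I assumes \textbf{B1}--\textbf{B2}, Model II assumes \textbf{B1}--\textbf{B3}, and Model III assumes \textbf{B1}--\textbf{B4}. A \emph{representation} of $P$ is a joint law of $U$ and the twins' variables that lies in the model and has observed law $P$. The \emph{identified set} of a parameter is its range over all representations of $P$. The parameter is \emph{identified} at $P$ if this set is a single point.

For a function $g$ of one twin's variables, $g_j$ is its value for Twin $j$, and $\ol g=E[g_1\mid U]$. Inner products and unmarked norms are those of $L^2(U)$, so \textbf{B1} gives $E[g_1g'_2]=\langle\ol g,\ol{g'}\rangle$.

\subsection{Causal effects}

The parameters studied in \cite{Smith} are the means $\beta^{a,b}=E[Y_1^{a,b}]$. Their contrasts include the spillover effect $\beta^{0,0}-\beta^{0,1}$, the main effect $\beta^{0,0}-\beta^{1,0}$, and the total effect $\beta^{0,0}-\beta^{1,1}$. We call these \emph{population effects}.

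We also consider interventions on the co-twin alone. For bounded functions $v(Z)$ and $w(Z,A)$, let
\[
\theta^{a,b}(v,w)=E\big[I_1^a\,v_1\,w_2\,Y_1^{a,b}\big].
\]
Three effects of interest are built from these parameters.
\begin{itemize}
\item The average spillover effect with the twin's own exposure left unchanged is
\[
\tau=E\big[Y_1^{A_1,0}-Y_1^{A_1,1}\big]=\textstyle\sum_a\big\{\theta^{a,0}(1,1)-\theta^{a,1}(1,1)\big\}.
\]
Up to sign, this is the average indirect effect of Hu et al.\ \cite{Hu}.
\item The spillover effect on the unexposed members of discordant pairs is $E[Y_1^{0,0}-Y_1^{0,1}\mid A_1=0,A_2=1]$. Its only unobserved ingredient is $\theta^{0,0}(1,I^1)$.
\item For discrete $Z$, the co-twin control method gives the means of $Y^{1,0}$ and $Y^{0,1}$ on the subgroup $\{A_1\ne A_2,\,Z_1=Z_2=z\}$. To separate the main effect from the spillover effect we need the mean of $Y^{0,0}$ there. Under \textbf{B3} it equals $\theta^{0,0}(v,vI^1)/E[I_1^0I_2^1v_1v_2]$, where $v=\one(Z=z)$.
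\end{itemize}

\subsection{Existing approaches}

With measured confounders, efficiency theory for groups of interfering units is given in \cite{Smith,Park}. With unmeasured shared confounders, Sj\"olander et al.\ \cite{Sjolander16} studied the bias that interference causes in sibling comparisons, and Mallinson and Elwert \cite{Mallinson} identified one-sided spillover in linear models. Without interference, Chernozhukov et al.\ \cite{CFHN} bounded average effects in short panels. Arkhangelsky and Imbens \cite{AI} identified them under an exponential family restriction.

The closest work is that of Egami and Tchetgen Tchetgen \cite{Egami}, who use a variable from each member of a pair as a double negative control. They assume a bridge equation that holds given the hidden confounder, together with completeness. Our estimating functions are versions of the doubly robust functions of proximal inference, whose bias is known to have a product form \cite{Cui,Kallus}. A product bound also underlies the sensitivity analysis of \cite{LongStory}, where the analyst supplies the factors. What is new here is that the factors are determined by $P$, and that their vanishing characterizes identification. For comparison, completeness is in general untestable \cite{Canay}, and weak proxies obstruct uniformly valid inference even when the proximal assumptions are granted \cite{Smucler,Graham}.

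The use of two conditionally independent copies in \eqref{key} is classical, and is called double sampling in reinforcement learning \cite{Baird}. That degenerate observed moments can pin down features of a mixing distribution is also familiar; see \cite{Vandermeulen} for grouped samples and \cite{Davezies} for the fixed effects logit model.

\section{Identification of causal effects under shared confounding}

\subsection{Interventions on the co-twin}

Fix $\theta=\theta^{a,b}(v,w)$. For bounded functions $q(Z)$ and $h(Z)$, define
\begin{align*}
\psi&=I_1^a\big\{I_2^b\,q_2\,(v_1Y_1-h_1)+h_1w_2\big\},\\
D&=(w_1-I_1^bq_1)(w_2-I_2^bq_2),\\
S&=I_1^aI_2^a\,(v_1Y_1-h_1)(v_2Y_2-h_2),
\end{align*}
and let $M=\sup_{z,y}|v(z)y-h(z)|$. Here $q$ is a weight and $h$ is an outcome predictor. Neither needs to be correct in any sense. Define
\[
\delta_b(w)^2=\inf_qE[D],\qquad \gamma_a(v)^2=\inf_hE[S],\qquad \delta_b=\delta_b(1).
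\]
These are functionals of $P$, each given by a quadratic minimization. By \eqref{key}, $E[D]$ and $E[S]$ are nonnegative; a negative value would refute Model I.

\begin{theorem}\label{thm1}
In Model I, for all bounded $q$ and $h$,
\begin{align}
\big|\theta-E[\psi]\big|&\le M\sqrt{E[D]},\label{b1}\\
\big|\theta-E[\psi]\big|&\le\sqrt{E[D]\,E[S]}\qquad\text{if }a=b.\label{b2}
\end{align}
The identified set of $\theta$ has diameter at most $\|v\|_\infty\delta_b(w)$, and at most $2\delta_a(w)\gamma_a(v)$ if $a=b$. The identified set of $\tau$ has diameter at most $\delta_0+\delta_1$.
\end{theorem}

The proof is in Appendix A. If $\delta_b=0$, the theorem gives the formula
\[
E\big[Y_1^{A_1,b}\big]=\lim_kE\big[I_2^b\,q^{(k)}(Z_2)\,Y_1\big]
\]
along any sequence $q^{(k)}$ with $E[D]\to0$. Since \textbf{B3} is not used, the result also allows unmeasured \emph{non-shared} confounding of a twin's own exposure and outcome.

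It is essential that the twins have the same conditional distribution. If they were only conditionally independent, we could always take $U=O$ and assign the unobserved potential outcomes at will.

\subsection{Necessity of the conditions}

Given a representation, define the measures
\[
G_{ab}(u)=\Pr\big(Z_1\in dz,\ A_1=a,\ Y_1^{a,b}\in dy\mid U=u\big),\qquad m_{ab}=E[G_{ab}(U)].
\]
We call the representation \emph{regular} if the following hold almost surely:
\begin{itemize}
\item[(i)] $\eta\,m_{ab}\le G_{ab}(U)\le\eta^{-1}m_{ab}$ for all $a,b$ and some constant $\eta>0$;
\item[(ii)] $0<\Pr(A_1=1\mid Z_1)<1$, and $\mathrm{Var}(Y_1^{a,b}\mid Z_1,A_1=a)>0$ for $a\ne b$.
\end{itemize}
For example, a representation with finitely many values of $U$, $Z$ and $Y$ is regular if every cell has positive probability and $Y$ has at least two levels. Continuous variables are allowed. If there are discrete shared covariates, the next theorem should be applied within their levels.

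\begin{theorem}\label{thm2}
Suppose that $P$ has a regular representation and that $v(Z_1)$ is not almost surely zero. In both Model I and Model II:
\begin{itemize}
\item[(a)] For $a\ne b$, $\theta^{a,b}(v,w)$ is identified at $P$ if and only if $\delta_b(w)=0$.
\item[(b)] $\theta^{a,a}(v,w)$ is identified at $P$ if and only if $\delta_a(w)\gamma_a(v)=0$.
\item[(c)] $\tau$ is identified at $P$ if and only if $\delta_0=\delta_1=0$.
\item[(d)] Let $a\neq b$. Suppose that in the regular representation, for a set of $z$ of positive probability, neither $\Pr(A_1=1\mid Z_1=z,U)$ nor the density of $(Z_1,A_1)$ at $(z,a)$ given $U$ is almost surely constant. Then no linear combination of the four means with a nonzero coefficient on $\beta^{a,b}$ is identified at $P$.
\end{itemize}
\end{theorem}

The proof is in Appendix B. The competing representations constructed there are themselves regular, so these failures of identification are not failures of positivity. We also show there that the diameter $2\delta_a(w)\gamma_a(v)$ is attained on a class of laws with weak outcome confounding.

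Part (b) says exactly when the co-twin control effect can be split into a main effect and a spillover effect. Part (d) bears on every population main or spillover effect, since each involves $\beta^{0,1}$ or $\beta^{1,0}$. Apart from degenerate cases, these effects are not identified in Model II, however informative the covariates are about $U$. Some further restriction is needed.

\subsection{Population effects with a negative control}

We now work in Model III. Let $\nu$ be a finite measure with the same null sets as the law of $X_1$. Let $\phi_1,\phi_2,\ldots$ be the orthonormal basis of $L^2(\nu)$ obtained by Gram--Schmidt from the indicators of a countable generating algebra. Put
\[
\Lambda^2=\textstyle\sum_kE[\phi_k(X_1)\phi_k(X_2)].
\]
We require $\Lambda<\infty$, which is a condition on $P$. When $X$ has finitely many levels, we take $\nu$ to be counting measure and the $\phi_k$ to be the indicators of the levels, so that $\Lambda\le1$.

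Fix $a,b$. For bounded functions $f(Z)$, $q(x,Z)$ and $h(Z)$, define
\begin{align*}
R_k&=\int\phi_k\,d\nu-\phi_k(X)I^af(Z),&
R'_k&=\phi_k(X)f(Z)-I^b\!\int\phi_k(x)q(x,Z)\,d\nu(x),\\
\kappa^2&=\textstyle\sum_kE\big[R_{k,1}R_{k,2}+R'_{k,1}R'_{k,2}\big],&
\psi&=h_1+I_1^aI_2^b\,q(X_1,Z_2)(Y_1-h_1).
\end{align*}
The weight $q$ must undo selection on both exposures. The intermediate function $f$ divides this task into two steps, and the error of each step is observable through \eqref{key}. Let $M=\sup_{z,y}|y-h(z)|$ and $\kappa^{a,b}=\inf_{f,q}\kappa$. The number $\kappa^{a,b}$ depends only on the observed law of the covariates and exposures.

Call a representation \emph{complete} if the following holds for each exposure level $a'$ and almost every $x$: the law of $U$ given $X_1=x,A_1=a'$ is defined and has the same null sets as the law of $U$, and the only $t\in L^2(U)$ with $E[t(U)\mid W_1,X_1=x,A_1=a']=0$ is $t=0$. This is the kind of condition assumed in proximal inference.

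\begin{theorem}\label{thm3}
Consider Model III, and suppose that $\Lambda<\infty$.
\begin{itemize}
\item[(a)] For all bounded $f,q,h$,
\begin{equation}\label{b3}
\big|\beta^{a,b}-E[\psi]\big|\le\sqrt2\,M\Lambda\kappa.
\end{equation}
The identified set of $\beta^{a,b}$ has diameter at most $\sqrt2\,\Lambda\kappa^{a,b}$. If $\kappa^{a,b}=0$, then $\beta^{a,b}$ is the limit of $E[I_1^aI_2^b\,q(X_1,Z_2)Y_1]$ along any sequence $(f,q)$ with $\kappa\to0$.
\item[(b)] If $P$ has a complete representation, then $\kappa^{a,b}=0$ for all $a,b$. In that case all representations of $P$, complete or not, have the same population effects.
\item[(c)] If $a=b$ and $X$ has finitely many levels, then with $S=\one(X_1=X_2)I_1^aI_2^a(Y_1-h_1)(Y_2-h_2)$,
\begin{equation}\label{b4}
\big|\beta^{a,a}-E[\psi]\big|\le M\kappa^2+\kappa\sqrt{(1+\|f\|_\infty^2)\,E[S]}.
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix C. The theorem is also useful without interference. In that case $\beta^{1,1}-\beta^{0,0}$ is the ordinary average causal effect in the whole population, whereas the co-twin control method gives an effect on discordant pairs only.

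\section{Confidence intervals under shared confounding}

\subsection{Intervals that do not presuppose identification}

Let the target be $\theta^{a,b}(v,w)$ in Model I, or $\beta^{a,b}$ in Model III with $X$ taking finitely many values. All other covariates are arbitrary. In the second case we replace $\Lambda$ by 1 and put $D=\sum_k(R_{k,1}R_{k,2}+R'_{k,1}R'_{k,2})$, so that $\kappa^2=E[D]$.

Each of the bounds \eqref{b1}--\eqref{b4} has the form $\Gamma(E[D],E[S])$, where $\Gamma$ is known and nondecreasing in both arguments. We set $S=0$ when using \eqref{b1} or \eqref{b3}. Choose the nuisance functions $q,h$, and $f$ if needed, by any method from a training sample of $n$ pairs. Let $K$ bound $|\psi|$, $|D|$ and $|S|$ for this choice, and put $t_n=K\sqrt{2\log(4/\alpha)/n}$. Writing $\mathbb P_n$ for the mean over $n$ further pairs, the interval is
\begin{equation}\label{ci}
\mathbb P_n\psi\ \pm\ \Big\{t_n+\Gamma\big((\mathbb P_nD+t_n)_+,\ (\mathbb P_nS+t_n)_+\big)\Big\}.
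\end{equation}

\begin{theorem}\label{thm4}
\begin{itemize}
\item[(a)] The interval \eqref{ci} covers the target with probability at least $1-\alpha$, for every $n$ and every representation in the model.
\item[(b)] Suppose that the nuisance functions minimize the training mean of $D+S$, to within $1/n$, over a uniformly bounded class $\mathcal F$. Suppose also that $\inf_{\mathcal F}E[D+S]=0$ and $E\sup_{\mathcal F}|(\mathbb P_n-P)(D+S)|=O(n^{-1/2})$. Then the expected length is $O(n^{-1/4})$ using \eqref{b1} or \eqref{b3}, and $O(n^{-1/2})$ using \eqref{b2} or \eqref{b4}.
\item[(c)] Using \eqref{b1}, \eqref{b2} or \eqref{b3}, there is a training rule such that, at every $P$ in the model, the limit superior of the expected length is at most $\|v\|_\infty\delta_b(w)$, $2\delta_a(w)\gamma_a(v)$ or $\sqrt2\,\kappa^{a,b}$, respectively.
\end{itemize}
\end{theorem}

Coverage requires no completeness, overlap, smoothness or rate condition. Poor nuisance estimates lengthen the interval without invalidating it. By Theorem \ref{thm2} and part (c), at a law with a regular representation the interval for $\theta$ can be made to shrink to a point exactly when $\theta$ is identified.

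The empirical process condition in (b) holds for discrete covariates with finitely many levels. It also holds for H\"older balls on a cube with smoothness greater than half the dimension \cite{VW}. Intervals for contrasts and for conditional effects follow from Bonferroni's inequality.

\subsection{The rate $n^{-1/4}$ is optimal}

\begin{theorem}\label{thm5}
Fix one of the three models, $a\ne b$, and $\alpha<1/2$. Suppose that $P$ has a representation in which $\pi=\Pr(A_1=1\mid Z_1,U)$ is bounded away from $0$ and $1$, and $\mathrm{Var}(Y_1^{a,b}\mid Z_1,U,A_1=a)>0$ almost surely. Then there is $c>0$ such that every interval for $\tau$ based on $n$ pairs, with coverage $1-\alpha$ throughout the model, has expected length at least $c\,n^{-1/4}$ under $P$.

In Model III, if $\Pr(\pi\ne1/2)>0$, the same holds for every linear combination of the four means with a nonzero coefficient on $\beta^{a,b}$.
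\end{theorem}

Both theorems are proved in Appendix D. The lower bound holds at each such $P$, including laws with no confounding at all. The reason is that a shared factor which moves the exposure probability by $\epsilon$ changes the observed law only by order $\epsilon^2$, as in overfitted mixtures \cite{Chen}. Its effect on $Y^{0,1}$ can be large and still go unnoticed, because $Y^{0,1}$ is never observed in both twins. A large effect on $Y^{0,0}$ would be visible in concordant pairs, which explains the faster rate when $a=b$.

\section{A worked example}

Let $U$ be Bernoulli$(1/2)$, with $Z=W$ and no covariate $X$. Given $U$, let $W_1,W_2,A_1,A_2$ be independent Bernoulli$(1/4+U/2)$ variables. Independently of these given $U$, let the $Y_j^{a,b}$ be independent Bernoulli variables with means $0.1+0.2a+0.2b+0.4U$. The main effect, the spillover effect and $\tau$ all equal $-0.2$.

The co-twin control contrast is zero. Adjusting for $(W_1,W_2)$ as if there were no unmeasured confounding gives a spillover effect of
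\[
-0.2+0.4\Big(\tfrac5{16}\cdot\tfrac1{82}+\tfrac6{16}\cdot\tfrac1{10}+\tfrac5{16}\cdot\tfrac12-\tfrac12\Big)\approx-0.32.
\]

An analyst who knows only $P$ finds that the event $\{A_j=1,W_j=0\}$ has probability $3/16$ and occurs independently in the two twins. The same is true of $\{A_j=0,W_j=1\}$. Thus $\delta_1=\delta_0=0$, and in every representation in Model I,
\[
\tau=E[Y_1\mid A_2=0,W_2=1]-E[Y_1\mid A_2=1,W_2=0]=-0.2.
\]
By Theorem \ref{thm2}(d), $\beta^{0,0}-\beta^{0,1}$ is not identified in Model II. In Model III, take $a=0$ and $f=16W/3$. Then $\kappa=0$ for $q=(256W-48)/9$ when $b=0$, and for $q=16/3$ when $b=1$. Theorem \ref{thm3} gives $\beta^{0,0}=0.3$ and $\beta^{0,1}=0.5$. At no point does the analyst assume that $U$ is binary.

\section{Discussion}

We have shown that interference does not force a twin study to assume away unmeasured shared confounding. Products of the twins' residuals measure the confounding that remains after weighting and adjustment. This also addresses the request in \cite{Smith} for a sensitivity analysis: for shared confounders, the sensitivity parameters can be bounded from the data.

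The results depend on \textbf{B1}, which can fail if one twin's exposure directly changes the other's exposure, or if the twins take on contrasting roles. Even under \textbf{B1}, the indices $\delta_b$ may well be positive in a study with few covariates. Theorem \ref{thm2} then shows, under its positivity conditions, that no method can identify $\tau$ without further assumptions.

Several questions remain. We have not shown that $\kappa^{a,b}=0$ is necessary for identification in Model III. When an effect is not identified, our bounds need not be sharp. Finally, the constants in \eqref{ci} are conservative, and variance-sensitive versions would be needed for studies with only a few hundred pairs.

\appendix

\section{Bounds for interventions on the co-twin}

Here we prove Theorem \ref{thm1}. Put $r=\ol{w-I^bq}$ and $s=\ol{I^a(vY^{a,b}-h)}$. By \textbf{B1} and \textbf{B2},
\[
\theta=\langle s,\ol w\rangle+\langle\ol{I^ah},\ol w\rangle,\qquad
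E[\psi]=\langle s,\ol{I^bq}\rangle+\langle\ol{I^ah},\ol w\rangle.
\]
Hence $\theta-E[\psi]=\langle s,r\rangle$. We have $|s|\le M$, and $\|r\|^2=E[D]$ by \eqref{key}. If $a=b$, both observed outcomes are the potential outcomes $Y_j^{a,a}$ whenever $I_1^aI_2^a=1$, so $\|s\|^2=E[S]$. The Cauchy--Schwarz inequality gives \eqref{b1} and \eqref{b2}.

The values of $E[\psi]$, $E[D]$ and $E[S]$ are the same in all representations. The diameter bounds for $\theta$ follow by taking $h=v/2$ in \eqref{b1} and minimizing over $q$, and by minimizing over $q,h$ in \eqref{b2}.

For $\tau$, take $v=w=1$ and $h=1/2$, and sum the bias identity over $a$. The two functions $s$ sum to $\ol{Y^{A,b}}-1/2$, which is at most $1/2$ in absolute value. So the identified set of $E[Y_1^{A_1,b}]$ has diameter at most $\delta_b$. \qed

\medskip
Let $H_b$ be the closure in $L^2(U)$ of $\{\ol{I^bq}:q\text{ bounded}\}$. The proof shows that in every representation
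\begin{equation}\label{dist}
\delta_b(w)=\mathrm{dist}(\ol w,H_b),\qquad\gamma_a(v)=\mathrm{dist}\big(\ol{I^avY^{a,a}},H_a\big).
\end{equation}

\section{Necessity}

Here we prove Theorem \ref{thm2}. Sufficiency in (a)--(c) follows from Theorem \ref{thm1}. For necessity, we rewrite $P$ so that it contains a simple mixture component, and then alter that component.

\subsection{Building representations}

Let $\mathcal G$ be the linear space of quadruples $G=(G_{ab})$ of finite signed measures in $(z,y)$ such that $G_{a0}$ and $G_{a1}$ have the same $z$-marginal $F_a$. Write $|G|$ for the total mass of $F_0+F_1$. Write $G\star G$ for the measure on observed data that equals $G_{ab}\otimes G_{ba}$ on $\{A_1=a,A_2=b\}$. In any representation, $P=E[G(U)\star G(U)]$.

Conversely, a nonnegative $G$ with $|G|=1$ defines a law for one twin. Draw $(Z,A)$ from $(F_0,F_1)$. Then draw each $Y^{a,b}$, independently of $A$ given $Z$, from the conditional law of $y$ given $z$ under $G_{ab}$. Now suppose that $P=\int G\star G\,d\rho$ for a measurable family of nonnegative $G$ and a finite measure $\rho$. Drawing the shared factor from $|G|^2d\rho$, and both twins independently from $G/|G|$, gives a representation in Model II. In it,
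\[
\theta^{a,b}(v,w)=\int g(G)\,\omega(G)\,d\rho,\quad\text{where}\quad
g(G)=\int vy\,dG_{ab},\quad\omega(G)=\sum_{a'}\int w(z,a')\,dF_{a'}.
\]

The next lemma is an infinite-dimensional relative of a known fact: a strictly positive factorization of full rank places a matrix in the interior of the completely positive cone \cite{Dur}. The difficulty here is that the functions $e_i$ may be unbounded.

\begin{lemma}\label{split}
Fix a regular representation, with $m=(m_{ab})$. Let $e_1,\ldots,e_k\in L^2(U)$ and $\lambda^i=E[e_i(U)G(U)]$. For small $t>0$ there are nonnegative $G'(u)\in\mathcal G$ such that
\[
P=E[G'(U)\star G'(U)]+t^2\Big(m\star m+\sum_i\lambda^i\star\lambda^i\Big).
\]
Moreover, $G'/|G'|$ lies between two positive constant multiples of $m$.
\end{lemma}

\begin{proof}
Let $\zeta=1+\sum_i|e_i|$. Define operators on $L^2(U)$ by
\[
Jx=\zeta\langle1,x\rangle-\langle\zeta,x\rangle,\qquad
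\Xi x=\langle1,x\rangle+\sum_ie_i\langle e_i,x\rangle,\qquad
T=\exp(tJ)\,(\mathrm{Id}-t^2\Xi)^{1/2}.
\]
Since $J$ is antisymmetric, $T^*T=\mathrm{Id}-t^2\Xi$. Both $J$ and $\Xi$ map into the finite-dimensional span of $1,\zeta,e_1,\ldots,e_k$, and vanish on its orthogonal complement. Let $(f_i)$ be an orthonormal basis of that span. Each $|f_i|$ is at most a constant multiple of $\zeta$, and
\[
Tx=x+tJx+t^2\sum_{i,j}c_{ij}(t)\,f_i\langle f_j,x\rangle,
\]
where the $c_{ij}(t)$ stay bounded as $t\to0$. Thus, uniformly over $x$ with $\eta\le x\le\eta^{-1}$,
\[
Tx\ \ge\ \eta+t\eta\zeta-t\eta^{-1}E[\zeta]-Ct^2\zeta\ \ge\ \tfrac\eta2(1+t\zeta)
\]
for small $t$. Similarly, $Tx\le C'(1+t\zeta)$.

Apply $T$ to the map $u\mapsto G(u)$, and call the result $G'$. It differs from $G(u)$ by a finite linear combination of the elements $E[f_j(U)G(U)]$, so it lies in $\mathcal G$. Taking $x=G_{ab}(\cdot)(B)/m_{ab}(B)$ for measurable sets $B$ gives
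\[
\tfrac\eta2(1+t\zeta)\,m\le G'\le C'(1+t\zeta)\,m.
\]
This proves nonnegativity and the last claim. Finally, the identity $\langle Tx,Tx'\rangle=\langle x,x'\rangle-t^2\langle x,\Xi x'\rangle$, with $x=G_{ab}(\cdot)(B)$ and $x'=G_{ba}(\cdot)(B')$, gives the decomposition of $P$ on all rectangles $B\times B'$, and hence everywhere.
\end{proof}

By condition (i), we may rescale the $e_i$ so that the total variation measures of the $\lambda^i_{ab}$ sum to at most $m_{ab}/8$. We always do so. Suppose that a random nonnegative $\tilde G\in\mathcal G$ satisfies
\begin{equation}\label{match}
E[\tilde G\star\tilde G]=m\star m+\textstyle\sum_i\lambda^i\star\lambda^i.
\end{equation}
Combining $G'$ with weight 1 and $\tilde G$ with weight $t^2$ gives a representation of $P$. It therefore suffices to find two solutions of \eqref{match} that contribute different amounts to the parameter. All solutions below lie between $m/2$ and $3m/2$, so the resulting representations are regular. We write $\mu(z)$ and $\sigma^2(z)$ for the conditional mean and variance of $y$ under $m_{ab}$, and $m_a$ for the $z$-marginal of $m_{ab}$.

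\subsection{The four parts of the theorem}

\emph{Part (a).} Suppose that $\delta_b(w)>0$. Take $k=1$, and let $e_1$ be a positive multiple of the residual of $\ol w$ after projection on $H_b$. Write $\lambda=\lambda^1$. Since $e_1\perp H_b$, the measure $\lambda_{ba}$ has zero $z$-marginal. By \eqref{dist}, $\omega(\lambda)=\langle e_1,\ol w\rangle>0$.

Let $V,V'$ be independent uniform signs. One solution of \eqref{match} is $m+V\lambda$. For another, put $N=c\,v(z)\{y-\mu(z)\}\,m_{ab}$ with $c>0$ small, and replace two components of the first solution by
\[
\tilde G_{ab}=m_{ab}+V\lambda_{ab}+(V+V')N,\qquad
\tilde G_{ba}=m_{ba}+(V-V')\lambda_{ba}.
\]
The $z$-marginals are unchanged, so $\tilde G\in\mathcal G$ and $\omega(\tilde G)=\omega(m)+V\omega(\lambda)$. Equation \eqref{match} still holds, because $E[V(V-V')]=1$ and $E[(V+V')(V-V')]=0$. The contribution $E[g(\tilde G)\omega(\tilde G)]$ has increased by
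\[
\omega(\lambda)\int vy\,dN=c\,\omega(\lambda)\int v^2\sigma^2\,dm_a>0.
\]

\emph{Part (b).} Suppose that $\delta_a(w)\gamma_a(v)>0$. Let $e_1$ and $e_2$ be positive multiples of the residuals of $\ol w$ and $\ol{I^avY^{a,a}}$ after projection on $H_a$. Then each $\lambda^i_{aa}$ has zero $z$-marginal, $\omega(\lambda^1)>0$, and $g(\lambda^2)>0$.

Let $V=(V_1,V_2)$ be a pair of independent uniform signs, and let $Q$ be an orthogonal $2\times2$ matrix. Take $\tilde G=m+\sum_iV_i\lambda^i$, except that $\tilde G_{aa}=m_{aa}+\sum_i(QV)_i\lambda^i_{aa}$. This lies in $\mathcal G$ and satisfies \eqref{match}. Its contribution is
\[
g(m)\omega(m)+\textstyle\sum_{i,j}g(\lambda^i)\,Q_{ij}\,\omega(\lambda^j).
\]
This varies with $Q$, since the vectors $(g(\lambda^i))_i$ and $(\omega(\lambda^j))_j$ are both nonzero.

\emph{Part (c).} If $\delta_b>0$, use the construction of part (a) with $a=1-b$ and $v=w=1$. It changes $\theta^{a,b}$ and leaves $\theta^{a,a}$ and $\theta^{b,b}$ unchanged. It also leaves $\theta^{b,a}$ unchanged, because $V'$ is uncorrelated with $1$ and $V$. So it changes $\tau$.

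\emph{Part (d).} For each exposure level $a'$, let $\ell_{a'}(z,u)$ be the density of $F_{a'}(u)$ with respect to $m_{a'}$. It has mean one in $U$. For $e\in L^2(U)$ with mean zero, put $L_{a'}(z)=\langle e,\ell_{a'}(z,\cdot)\rangle$.

For each $z$ in the set described in the theorem, the functions $\ell_a(z,\cdot)-1$ and $\ell_b(z,\cdot)-\ell_a(z,\cdot)$ are nonzero. So the conditions $L_a(z)\ne0$ and $L_b(z)\ne L_a(z)$ define a nonempty open set of mean-zero $e$. Since $L^2(U)$ is separable, a single $e$ satisfies both conditions on a set of $z$ of positive probability. Apply Lemma \ref{split} with this $e$, rescaled as above.

Let $V$ be uniform on $[-\sqrt3,\sqrt3]$. Then $m+V\lambda$ has mass one and solves \eqref{match}. Put
\[
o(z,V)=\frac{1+VL_b(z)}{1+VL_a(z)},
\]
and let $\xi(z,V)$ be its residual after linear regression on $(1,V)$ at fixed $z$. The function $\xi$ is bounded. On the set of $z$ just found, $o$ is not affine in $V$, so $E_V[\xi^2]>0$ there.

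Add $c\,\xi(z,V)\{y-\mu(z)\}\,m_{ab}$ to the $(a,b)$ component, with $c>0$ small. This preserves the $z$-marginals. It preserves \eqref{match} because $E_V[\xi]=E_V[V\xi]=0$. It changes the conditional mean of $Y^{a,b}$ given $(z,V)$ by $c\,\xi\sigma^2/(1+VL_a)$, and does not affect the other three potential outcomes. Given $V$, the law of $Z$ is $(1+VL_a)m_a+(1+VL_b)m_b$. Hence $\beta^{a,b}$ changes by
\[
t^2c\int\sigma^2E_V[\xi]\,dm_a+t^2c\int\sigma^2E_V[\xi o]\,dm_b=t^2c\int\sigma^2E_V[\xi^2]\,dm_b>0,
\]
while the other three means stay fixed. \qed

\subsection{The product bound can be attained}

Take a regular representation with finitely many values of $U$ and with $\delta_a(w)\gamma_a(v)>0$. Weaken the dependence of $Y^{a,a}$ on $U$ by replacing $G_{aa}(u)$ with
\[
(1-\epsilon)\,F_a(u)(dz)\,m_{aa}(dy\mid z)+\epsilon\,G_{aa}(u).
\]
Let $r$ and $s$ be the residuals of $\ol w$ and $\ol{I^avY^{a,a}}$ after projection on $H_a$. The direction of $s$ does not depend on $\epsilon$. Choose an orthogonal map of $L^2(U)$ that fixes $H_a$ pointwise and sends $s/\|s\|$ to $\pm r/\|r\|$, and apply it to the $(a,a)$ component only.

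This preserves the $z$-marginals and the observed law. It fixes the first term of the display, so it preserves nonnegativity when $\epsilon$ is small. It replaces the term $\langle s,r\rangle$ in $\theta$ by $\pm\|s\|\|r\|$, and leaves the rest of $\theta$ unchanged. Mixtures of these two representations give all intermediate values. For small $\epsilon$, the identified set at the modified law is therefore an interval of length exactly $2\delta_a(w)\gamma_a(v)$.

\section{Identification with a negative control}

Here we prove Theorem \ref{thm3}. By \eqref{key}, $\Lambda^2=\sum_k\|\ol{\phi_k}\|^2$. So the series $p(x,u)=\sum_k\ol{\phi_k}(u)\phi_k(x)$ converges in $L^2$, and $E\int p(x,U)^2d\nu(x)=\Lambda^2$. The indicator of each set $B$ in the generating algebra is almost everywhere a finite combination of the $\phi_k$. Hence $\Pr(X_1\in B\mid U)=\int_Bp(x,U)\,d\nu(x)$ almost surely. The algebra is countable, so $p$ is the conditional density of $X_1$ given $U$.

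Define the following functions of $(x,u)$:
\begin{align*}
\pi_a&=\Pr(A_1=a\mid X_1=x,U=u),& d&=E[Y_1^{a,b}-h_1\mid X_1=x,U=u],\\
f^*&=p\cdot E[f_1\mid X_1=x,U=u],& q^*&=E[I_2^b\,q(x,Z_2)\mid U=u],\\
r&=1-\pi_af^*,& r'&=f^*-q^*.
\end{align*}
By \textbf{B4}, $\ol{R_k}=\int\phi_kr\,d\nu$, and directly $\ol{R'_k}=\int\phi_kr'\,d\nu$. Equation \eqref{key} and Parseval's identity give
\begin{equation}\label{pars}
\kappa^2=E\int(r^2+r'^2)\,d\nu.
\end{equation}

\emph{Part (a).} Given $U$ and Twin 1's variables, the mean of $I_2^bq(X_1,Z_2)$ is $q^*(X_1,U)$. Assumptions \textbf{B3} and \textbf{B4} imply $(Y_1^{a,b},W_1)\ind A_1\mid(U,X_1)$. Therefore
\begin{equation}\label{bias}
\beta^{a,b}-E[\psi]=E\int p\,d\,(1-\pi_aq^*)\,d\nu=E\int p\,d\,(r+\pi_ar')\,d\nu.
\end{equation}
Since $|d|\le M$, the Cauchy--Schwarz inequality and \eqref{pars} give \eqref{b3}. Taking $h=1/2$ gives the diameter bound, and taking $h=0$ gives the limit formula.

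\emph{Part (b).} Since $\kappa^{a,b}$ depends only on $P$, we may compute it in the complete representation. Enumerate the rational-valued simple functions of $W$ on a countable generating algebra. For almost every $x$, a function $t\in L^2(U)$ that is orthogonal to $\pi_af^*(x,\cdot)$ for all these $f$ satisfies $E[t(U)\mid W_1,X_1=x,A_1=a]=0$, and so is zero. The functions $\pi_af^*(x,\cdot)$ form a vector space over the rationals, so they are dense in $L^2(U)$.

Given $\epsilon>0$, let $f(x,\cdot)$ be the first function in the list for which $\|r(x,\cdot)\|<\epsilon$. Replace it by zero if its index exceeds $N$. The resulting $f$ is bounded and measurable. On the discarded set of $x$ we have $r=1$, and the measure of this set tends to zero as $N\to\infty$. So $E\int r^2d\nu$ can be made arbitrarily small.

Next, $H_b=L^2(U)$. Indeed, if $t\perp H_b$, testing against products of functions of $X$ and $W$ gives $E[t(U)\mid W_1,X_1=x,A_1=b]=0$ for almost every $x$, so $t=0$. With $f$ now fixed, make the same selection among simple functions of $Z$, choosing $q(x,\cdot)$ with $\|r'(x,\cdot)\|<\epsilon$. The discarded set contributes the integral of $\|f^*(x,\cdot)\|^2$ over that set, which tends to zero because $\Lambda<\infty$. By \eqref{pars}, $\kappa^{a,b}=0$. Part (a) applies to every representation, which gives the last claim.

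\emph{Part (c).} With counting measure, $p\le1$ and $|f^*|\le\|f\|_\infty$. Put $s=p\,\pi_ad$. Then $s(x,\cdot)$ is the conditional mean of $\one(X=x)I^a(Y^{a,a}-h)$ given $U$, so $E\int s^2d\nu=E[S]$ by \eqref{key}. Using $1=r+\pi_af^*$, the integrand in \eqref{bias} equals
\[
p\,d\,r^2+s\,(f^*r+r').
\]
The first term contributes at most $M\kappa^2$ in absolute value. By Cauchy--Schwarz, the second contributes at most $\kappa\{(1+\|f\|_\infty^2)E[S]\}^{1/2}$. \qed

\section{Confidence intervals}

\subsection{Coverage and length}

Here we prove Theorem \ref{thm4}. Write $P\psi$, $PD$ and $PS$ for the means given the training sample.

\emph{Part (a).} By Hoeffding's inequality, each of the four events
\[
\mathbb P_n\psi-P\psi>t_n,\quad P\psi-\mathbb P_n\psi>t_n,\quad PD-\mathbb P_nD>t_n,\quad PS-\mathbb P_nS>t_n
\]
has conditional probability at most $\alpha/4$. Outside their union, the bias bound and the monotonicity of $\Gamma$ place the target in \eqref{ci}.

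\emph{Part (b).} The minimizing property gives
\[
E[PD+PS]\le2E\sup_{\mathcal F}|(\mathbb P_n-P)(D+S)|+1/n=O(n^{-1/2}).
\]
Both $PD$ and $PS$ are nonnegative, and
\begin{equation}\label{plus}
(\mathbb P_nD+t_n)_+\le PD+|\mathbb P_nD-PD|+t_n,
\end{equation}
and likewise for $S$. So both arguments of $\Gamma$ in \eqref{ci} have mean $O(n^{-1/2})$. We have $\Gamma(x,y)\le C\sqrt x$ for \eqref{b1} and \eqref{b3}, and $\Gamma(x,y)\le C(x+y)$ for \eqref{b2} and \eqref{b4}. Jensen's inequality gives the two rates.

\emph{Part (c).} Use $h=v/2$ with \eqref{b1}, and $h=1/2$ with \eqref{b3}. For the remaining nuisance functions, take increasing finite classes that exhaust the rational-valued simple functions on a countable generating algebra. Let the $n$th class have at most $n$ members, all bounded by $1+\log n$. Minimize the training means of $D$ and $S$ separately.

Then $K$ grows at most like a power of $\log n$, so $t_n\to0$. By Hoeffding's inequality and a union bound, the expected uniform deviation over the $n$th class also tends to zero. The means of $D$ and $S$ are continuous in the nuisance functions in $L^2(P)$, and the union of the classes is dense. Hence $E[PD]$ and $E[PS]$ converge to their infima over all bounded functions. The result follows from \eqref{plus} and the Cauchy--Schwarz inequality. \qed

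\subsection{The lower bound}

Here we prove Theorem \ref{thm5}, by a two-point argument of the kind used in \cite{Low}. Write $\pi_{a'}=\Pr(A_1=a'\mid Z_1,U)\ge\eta$ and $o=\pi_b/\pi_a\le1/\eta$. Let $\mu$ and $\sigma^2$ now denote the mean and variance of $Y_1^{a,b}$ given $(Z_1,U,A_1=a)$. Fix $0<\epsilon\le\eta/2$ and a function $k(Z,U)$ with $|k|\le1/4$.

Enlarge the shared factor to $(U,V)$, where $V$ is an independent uniform sign. Generate the two twins independently given $(U,V)$, as follows. Keep the law of $Z$ given $U$. Let the exposure be $b$ with probability $\pi_b(1+\epsilon V)$, and $a$ with probability $\pi_a(1-\epsilon Vo)$. Independently of the exposure given $(Z,U,V)$, draw each $Y^{a',b'}$ from its original law given $(Z,U,A=a')$, except that the law of $Y^{a,b}$ is multiplied by
\[
1+k\,(y-\mu)\,\frac{V-\epsilon}{1-\epsilon Vo}.
\]
This factor is positive and has mean one. The new representation satisfies \textbf{B1}--\textbf{B3}. It satisfies \textbf{B4} if the original does, since the exposure probabilities then do not involve $W$. Call its observed law $P_\epsilon$.

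We compute the likelihood ratio for $(U,O)$ by averaging over $V$. It is $1+\epsilon^2$ when $A_1=A_2=b$, and $1+\epsilon^2o_1o_2$ when $A_1=A_2=a$. When $A_1=a$ and $A_2=b$ it is
\[
E_V\Big[(1+\epsilon V)\big\{1-\epsilon Vo_1+k_1(Y_1-\mu_1)(V-\epsilon)\big\}\Big]=1-\epsilon^2o_1,
\]
because $E_V[(1+\epsilon V)(V-\epsilon)]=0$. The remaining case is symmetric. Thus $\chi^2(P_\epsilon,P)\le\epsilon^4/\eta^4$, and the total variation distance between the laws of $n$ pairs is at most $\frac12\{\exp(n\epsilon^4/\eta^4)-1\}^{1/2}$. Take $\epsilon=c_\alpha\eta\,n^{-1/4}$, with $c_\alpha\le1/2$ small enough that this distance is at most $(1-2\alpha)/2$.

Among the four terms of $\tau$, only $\theta^{a,b}(1,1)$ changes. It changes by $-\epsilon E[\pi_ak\sigma^2]$, which is a nonzero multiple of $\epsilon$ when $k=1/4$. In Model III, among the four means only $\beta^{a,b}$ changes. It changes by
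\[
E\Big[k\sigma^2\frac{V-\epsilon}{1-\epsilon Vo}\Big]=\epsilon\,E\Big[\frac{k\sigma^2(o-1)}{1-\epsilon^2o^2}\Big].
\]
With $k=\mathrm{sign}(o-1)/4$ this is at least $\epsilon E[\sigma^2|o-1|]/4$, and the expectation is positive when $\Pr(\pi\ne1/2)>0$.

In either case the two values of the target differ by at least $c'n^{-1/4}$, for a constant $c'>0$. An interval with coverage $1-\alpha$ under both representations contains both values with $P$-probability at least $1-2\alpha-(1-2\alpha)/2$. Its expected length under $P$ is therefore at least $\frac12(1-2\alpha)\,c'\,n^{-1/4}$. \qed

\end{document}
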